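\documentclass[12pt, reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{hyperref}
\usepackage[margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\renewcommand{\d}{\partial}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\ts}{\mathfrak{t}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\AAA}{\mathbb{A}}
\newcommand{\CPb}{\overline{\mathbb{CP}^2}}
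\newcommand{\chs}{\chi^{\sharp}}
\newcommand{\chf}{\chi^{\flat}}
\DeclareMathOperator{\PD}{PD}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Char}{Char}

\title[Contact invariants of arbitrary singularity links]{The $U$-action and the contact invariant for links of arbitrary normal surface singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $(Y,\xi_0)$ be the contact link of a normal surface singularity. Bodn\'ar and Plamenevskaya showed that $c^+(\xi_0)\in HF^+(-Y)$ is not in the image of $U$ if the singularity is not rational and $Y$ is a rational homology sphere. We remove the hypothesis on $Y$, allowing exceptional curves of any genus and cycles in the resolution graph. With fully twisted coefficients, the contact invariant is in the image of $U$ only for rational singularities. With $\ZZ/2$ coefficients there are exceptions, and we find all of them: $c^+(\xi_0)\in \Im U$ if and only if $HF_{red}(Y)=0$, if and only if the graph satisfies an explicit analogue of Artin's criterion, if and only if $2p_g=b_1(Y)$ for every singularity with link $Y$. Thus the height of the $U$-tower over $c^+(\xi_0)$ is always $0$ or $\infty$.
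\end{abstract}

\maketitle

\section{Introduction and background}

Let $(\Sigma,0)$ be a normal complex surface singularity. Its link $Y$ carries the canonical contact structure $\xi_0$ formed by the complex tangencies, and up to contactomorphism $\xi_0$ depends only on the oriented manifold $Y$ \cite{CNP}. The Ozsv\'ath--Szab\'o invariant $c^+(\xi_0)$ is a non-zero element of the $\FF[U]$-module $HF^+(-Y)$, where $\FF=\ZZ/2$ \cite{OScont}. Bodn\'ar and Plamenevskaya \cite{BP} proved that $c^+(\xi_0)\notin \Im U$ when the singularity is not rational, provided that $Y$ is a rational homology sphere. The proviso means that the exceptional divisor is a tree of rational curves. Without it the statement is false, as simple elliptic singularities show. This leaves the following problem.

\begin{question}\label{q}
For which normal surface singularities does $c^+(\xi_0)$ lie in the image of $U$?
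\end{question}

To state the answer, take a good resolution with dual graph $\Gamma$ and exceptional curves $E_v$ of genus $g_v$. For a cycle $Z=\sum z_vE_v$ let $\chi(Z)$ be the Riemann--Roch expression, equal to $\chi(\OO_Z)$ for $Z>0$, and put
\[
\chs(Z)=\chi(Z)+\sum_{v:\ z_v \text{ odd}} g_v .
\]
We call $\Gamma$ {\em tame} if $\chs(Z)\geq 1$ for all cycles $Z>0$. Deciding this is a finite computation, since $\chi$ is non-positive on only finitely many cycles. We write $p_g$ for the geometric genus.

\begin{theorem}\label{main}
Let $(Y,\xi_0)$ be the contact link of any normal surface singularity, and let $\Gamma$ be the graph of a good resolution. The following are equivalent.
\begin{enumerate}
\item $c^+(\xi_0)\in \Im U$.
\item $U$ is surjective on $HF^+(-Y)$; that is, $HF_{red}(Y)=0$.
\item $\Gamma$ is tame.
\item Every normal surface singularity with oriented link $Y$ has $2p_g=b_1(Y)$.
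\end{enumerate}
\end{theorem}

If $b_1(Y)=0$, then (3) is Artin's criterion for rationality \cite{Art} and (4) says that $p_g=0$. In this case we recover the theorem of \cite{BP}, together with N\'emethi's theorem that the $L$-space links are those of rational singularities \cite{Ne1,NeL}. In general $2p_g\geq b_1(Y)$, so (4) says that the topology forces $p_g$ to attain this bound. A graph containing a cycle is never tame, while a tree of curves of any genera is tame once its weights are negative enough; see Section~\ref{s:plumbings}.

The non-rational exceptions in Theorem~\ref{main} are accounted for by the action of $H_1(Y)$. Let $\underline{c}^+(\xi_0)\in \underline{HF}^+(-Y)$ be the contact invariant with coefficients in $\FF[H^1(Y;\ZZ)]$, \cite[\S 4]{OSgenus}. When $b_1(Y)=0$ this is just $c^+(\xi_0)$, and in this form the theorem of \cite{BP} holds with no hypothesis on the link.

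\begin{theorem}\label{twisted}
Let $(Y,\xi_0)$ be the contact link of any non-rational normal surface singularity. Then there is no $x\in HF^+(-Y)$ which is annihilated by $H_1(Y)$ and satisfies $Ux=c^+(\xi_0)$. Consequently, for an arbitrary normal surface singularity, $\underline{c}^+(\xi_0)\in \Im U$ if and only if the singularity is rational.
\end{theorem}

Karakurt \cite{Ka} introduced, up to sign, the height
\[
ht(\xi)=\sup\{n:\ c^+(\xi)\in \Im U^n\},
\]
and Karakurt and \"Ozt\"urk asked which values it takes on canonical contact structures \cite[Question 6.2]{KO}. The answer for rational homology spheres is in \cite{BP}; we obtain it for all singularities. There is also a consequence for Hutchings' ECH spectrum \cite{Hut}. The number $c_k(Y,\lambda)$, defined over $\FF$, is finite exactly when the ECH contact class is in the image of $U^k$, and the isomorphism between ECH and $HF^+$ respects $U$ and the contact classes \cite{CGH} (see also \cite[\S 2]{Bei}). Theorem~\ref{main} therefore gives the following.

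\begin{cor}
Let $(Y,\xi_0)$ be the contact link of a normal surface singularity and let $\lambda$ be any contact form for $\xi_0$. If $\Gamma$ is tame, then $ht(\xi_0)=\infty$ and $c_k(Y,\lambda)<\infty$ for all $k\geq1$. Otherwise $ht(\xi_0)=0$ and $c_k(Y,\lambda)=\infty$ for all $k\geq 1$.
\end{cor}

For $b_1(Y)>0$, the earlier answers to Question~\ref{q} that we know of concern particular families. Consider the circle bundle of Euler number $-n$ over a surface of genus $g$, which is the case of a graph with one vertex. Its reduced Floer homology was computed by Ozsv\'ath and Szab\'o \cite{OSint} and vanishes for $n\geq 2g-1$. In that range Chen \cite{Chen} has computed the ECH spectrum, over $\QQ$. For $n\leq 2g-2$, Beiner \cite[Corollary 4.7]{Bei} proved that the contact class is not in the image of $U$. His method uses symplectic fillings with disconnected boundary. It also covers cusp singularities, whose canonical contact structures come from suspension Anosov flows \cite{Kas}.

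Our approach starts from that of \cite{Ka,KO,BP}: we map $HF^+(-Y)$ to $HF^+(S^3)$ by the cobordism maps of the resolution, and study the relations among these maps on the lattice of cycles. For curves of positive genus the adjunction relations involve the $H_1$-action; we use Zemke's explicit form \cite{Ze} of the relation of Ozsv\'ath and Szab\'o \cite{OSsymp}. The main new point is that over $\FF$ the relations split into $4^{\sum g_v}$ independent systems. Each is a system of the kind studied in \cite{OSplumb,Ne1}, with the weight function changed by a term depending on the parities of the $z_v$, and all of them are controlled by $\chs$. The implication $(1)\Rightarrow(3)$ then follows the graded root argument of \cite{BP}, with a computation sequence in the style of Laufer \cite{La}. For $(3)\Rightarrow(2)$ we adapt the exact triangle induction of \cite{OSplumb,Ne1}. Since leaves of positive genus cannot be blown down, we add a step which deletes and contracts edges, modeled on \cite{OSdouble}.

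Sections~\ref{s:plumbings} and~\ref{s:lattice} treat plumbing graphs, weight functions and adjunction relations. In Section~\ref{s:nontame} we prove $(1)\Rightarrow(3)$ and Theorem~\ref{twisted}, and in Section~\ref{s:tame} we prove $(3)\Rightarrow(2)$. Section~\ref{s:pg} deals with the geometric genus and completes the proof of Theorem~\ref{main}.

\section{Resolutions and plumbing graphs}\label{s:plumbings}

In a good resolution the exceptional curves $E_v$ are smooth and cross normally. The dual graph has no loops, but may have multiple edges. Each vertex carries a genus $g_v$ and a weight $E_v^2$, and the intersection form is negative definite. From now on a {\em graph} is any negative definite graph with these decorations. We allow it to be disconnected or empty. Let $X_\Gamma$ be the associated plumbing of disk bundles, taking the boundary connected sum over the components, and let $Y_\Gamma=\d X_\Gamma$. With $g=\sum g_v$ we have $b_1(Y_\Gamma)=2g+b_1(\Gamma)$.

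Elements $Z=\sum z_vE_v$ of $L=H_2(X_\Gamma;\ZZ)$ are called cycles. They are ordered coefficientwise, and $|Z|=\{v: z_v\neq0\}$. Let $\Char$ be the set of characteristic vectors. For $K\in \Char$ we abbreviate $K-2\PD(Z)$ to $K-2Z$, and set
\[
\chi_K(Z)=\tfrac12\left(\langle K,Z\rangle-Z\cdot Z\right),
\qquad\text{so that}\qquad
\chi_K(T+Z)=\chi_K(T)+\chi_{K-2T}(Z).
\]
The vector $K_0$ is defined by $\langle K_0,E_v\rangle=E_v^2+2-2g_v$. For a resolution it is the first Chern class of the tangent bundle, and $\chi=\chi_{K_0}$. Let $\chi_0$ denote the function $\chi$ of the same graph with all genera set to zero. Explicitly,
\begin{equation}\label{explicit}
\begin{aligned}
\chi_0(Z)&=\sum_v\Big(z_v-\binom{z_v}{2}E_v^2\Big)-\sum_{\text{edges } uv}z_uz_v,\\
\chs(Z)&=\chi_0(Z)-2\sum_v g_v\lfloor z_v/2\rfloor .
\end{aligned}
\end{equation}
In particular $\chs(E_v)=1$ for every $v$.

To {\em contract} an edge $uv$ of a forest is to merge $u$ and $v$ into a single vertex of genus $g_u+g_v$ and weight $E_u^2+E_v^2+2$.

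\begin{lemma}\label{closed}
A tame graph is a forest. It remains negative definite and tame after deleting a vertex, deleting an edge, lowering a weight, or contracting an edge.
\end{lemma}

\begin{proof}
On the reduced cycle of a connected component $\Gamma'$, the function $\chs$ equals $1-b_1(\Gamma')$. So a tame graph is a forest. By \eqref{explicit}, lowering a weight does not decrease $\chs$ on positive cycles, and it preserves negative definiteness. Deleting a vertex restricts both the form and $\chs$ to the sublattice $z_v=0$, and contracting $uv$ restricts them to the sublattice $z_u=z_v$. Deleting an edge of a forest gives a disjoint union of two induced subgraphs, and $\chs$ is additive over disjoint unions.
\end{proof}

\begin{example}
For one vertex of genus $g$ and weight $-n$ we have $\chs(zE)=z+n\binom z2-2g\lfloor z/2\rfloor$. Taking $z=2$, and using $\binom z2\geq\lfloor z/2\rfloor$ for the converse, we see that the graph is tame exactly when $n\geq 2g-1$.

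Now let $\Gamma$ be a tree in which $v$ has valency $\delta_v$. If $-E_v^2\geq \delta_v+2g_v$ for all $v$, then $\Gamma$ is tame. Indeed, $\binom a2+\binom b2-ab\geq-\min(a,b)$, so for $Z>0$
\[
\chs(Z)\geq \sum_v z_v-\sum_{\text{edges }uv}\min(z_u,z_v)\geq\max_v z_v .
\]
On the other hand, if $-E_v^2\leq \delta_v+2g_v-2$ for some $v$, then $\Gamma$ is not tame: take $Z$ to be $2E_v$ plus the neighbors of $v$.
\end{example}

\section{Weight functions and cobordism maps}\label{s:lattice}

\subsection{Weight functions on the lattice}
A {\em weight function} is a function $w:L\to\ZZ$ of the form
\begin{equation}\label{weight}
w(Z)=\chi_K(Z)+\sum_{v:\ z_v\text{ odd}}k_v,\qquad K\in\Char,\quad k_v\in \ZZ,\quad |k_v|\leq g_v .
\end{equation}
For example, $\chs$ is a weight function. Two cycles are {\em adjacent} if they differ by some $\pm E_v$. Paths and connected components in the finite sets $\{w\leq m\}$ refer to this adjacency.

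\begin{lemma}\label{growth}
Let $w$ be a weight function, $T\in L$, $D>0$ and $\epsilon=\pm1$. If $w(T+\epsilon E_v)>w(T)$ for all $v\in|D|$, then
\[
w(T+\epsilon D)\geq w(T)+\chs(D).
\]
\end{lemma}

\begin{proof}
The function $w'(Z)=w(T+\epsilon Z)-w(T)$ is the weight function given by $K'=\epsilon(K-2T)$ and $k_v'=(-1)^{t_v}k_v$. The difference $\chi_{K'}-\chi_0$ is linear, and its value on $E_v$ is $w'(E_v)-k_v'-1$. Hence, for $D=\sum d_vE_v$,
\[
w'(D)=\chi_0(D)+\sum_v d_v\big(w'(E_v)-1\big)-2\sum_v k'_v\lfloor d_v/2\rfloor .
\]
The middle sum is non-negative and $k_v'\leq g_v$, so $w'(D)\geq\chs(D)$ by \eqref{explicit}.
\end{proof}

\begin{lemma}\label{path}
If $\Gamma$ is not tame, there is a cycle $Z>0$ with $\chs(Z)\leq0$ which lies in the same component of $\{\chs\leq1\}$ as $0$.
\end{lemma}

\begin{proof}
Let $Z$ be minimal among the positive cycles with $\chs(Z)\leq0$. Start the path with $0$ and $E_v$, for any $v\in|Z|$. Suppose that it has reached $T$ with $0<T<Z$ and $\chs(T)\leq1$, and put $D=Z-T$. By minimality $\chs(T)=1$ and $\chs(D)\geq1$, so $\chs(T+D)<\chs(T)+\chs(D)$. By Lemma~\ref{growth} there is $u\in|D|$ with $\chs(T+E_u)\leq1$. We extend the path to $T+E_u\leq Z$ and repeat until $Z$ is reached.
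\end{proof}

\begin{lemma}\label{connected}
If $\Gamma$ is tame, then every non-empty sublevel set of every weight function is connected.
\end{lemma}

\begin{proof}
Call $T\in L$ a {\em top} if $w(T+E_v)>w(T)$ for all $v$. Each component of $\{w\leq m\}$ contains a top: among its points with least $w$, take one with largest $\sum t_v$.

We claim that if $T$ is a top, then any $Z\in L$ is joined to $M=\min(Z,T)$ by a path along which $w$ does not increase. Suppose that $D=Z-M$ is non-zero. For $v\in|D|$ the cycle $T-M\geq0$ does not involve $E_v$, so
\[
w(M+E_v)-w(M)=w(T+E_v)-w(T)+(T-M)\cdot E_v>0 .
\]
Lemma~\ref{growth} and tameness give $w(Z)>w(M)$. Applying Lemma~\ref{growth} at $Z$ with $\epsilon=-1$, we then find $v\in|D|$ with $w(Z-E_v)\leq w(Z)$. Since $\min(Z-E_v,T)=M$, the claim follows by induction.

Two tops $T,T'$ in $\{w\leq m\}$ are thus both joined to $\min(T,T')$ within this set.
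\end{proof}

\subsection{Cobordism maps}
Call a 4-manifold $X$ {\em admissible} if it is built from a ball with 1- and 2-handles, $H_1(X;\ZZ)$ is free, and the intersection form is negative definite. The plumbings $X_\Gamma$ are admissible. For admissible $X$ with boundary $Y$, the $Spin^c$ structures on $X$ are identified with $\Char$ by $c_1$. Those on $Y$ that extend over $X$ are the torsion ones, and the extensions of a given one form an orbit $\{K-2Z\}$. Also $H_1(Y;\ZZ)/\mathrm{Tors}\cong H_1(X;\ZZ)$, so the commutative ring
\[
\AAA=\FF[U]\otimes\Lambda^*H_1(X;\FF)
\]
acts on $HF^+(-Y)$. Viewing $X$ minus a ball as a cobordism from $-Y$ to $S^3$, we obtain maps
\[
F_K=F_{X,K}:HF^+(-Y)\to HF^+(S^3)=\T^+=\FF[U,U^{-1}]/U\FF[U].
\]

We use the following properties of cobordism maps, from \cite[\S 3 and Lemma 8.2]{OSfour}. They satisfy the composition law and are compatible with the $H_1$-actions. A given element of $HF^+$ has non-zero image for only finitely many $Spin^c$ structures. On a blowup, a $Spin^c$ structure whose first Chern class takes the odd value $l$ on the exceptional sphere gives the original map multiplied by $U^{(l^2-1)/8}$. A cobordism with $b_2^+>0$ induces zero on $HF^\infty$. Recall also that $U$ is surjective on $HF^+$ exactly when $HF^\infty\to HF^+$ is onto.

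\begin{definition}
For admissible $X$, let
\[
\N(X)=\{x\in HF^+(-Y):\ F_K(ax)=0\text{ for all }K\in\Char,\ a\in\AAA\}.
\]
We say that $X$ is {\em faithful} if $\N(X)=0$. A graph $\Gamma$ is faithful if $X_\Gamma$ is.
\end{definition}

Suppose that $X'\subset X$ are both admissible, and let $V$ be the complementary cobordism from $-\d X$ to $-\d X'$. By the composition law, $F_{X',K'}(a'F_{V,\s}(x))$ is a sum of terms $F_{X,K}(ax)$, where $a$ is the image of $a'$. Therefore
\begin{equation}\label{restrict}
F_{V,\s}(\N(X))\subset\N(X')\qquad\text{for every }\s\in Spin^c(V).
\end{equation}

\begin{lemma}\label{large}
Let $\Gamma$ be a forest, and let $\Gamma_n$ be obtained by adding an isolated vertex of genus $h$ and weight $-n$. For all sufficiently large $n$:
\begin{enumerate}
\item if $\Gamma$ is empty, then $U$ is surjective on $HF^+(-Y_{\Gamma_n})$;
\item if $\Gamma$ is faithful, then so is $\Gamma_n$.
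\end{enumerate}
\end{lemma}

\begin{proof}
The group $H_2(Y_{\Gamma_n})$ is generated by the tori lying over curves in the surfaces $E_v$. By the adjunction inequality \cite[Theorem 7.1]{OSprop}, only torsion $Spin^c$ structures contribute to $HF^+(-Y_{\Gamma_n})$.

Let $X_0=X_\Gamma\,\natural\,2h(S^1\times D^3)$ and $Y_0=\d X_0$. The manifold $X_{\Gamma_n}$ is obtained from $X_0$ by attaching a $(-n)$-framed 2-handle along the Borromean knot in the summand $\#^{2h}S^1\times S^2$. The knot Floer homology $\widehat{HFK}$ of the Borromean knot has rank $4^h$ \cite[\S 9]{OSknots}. This is also the rank of $HF^\infty(\#^{2h}S^1\times S^2)$, so the complex $CFK^\infty$ of the knot, and of its mirror, has a model with zero differential. Fix a torsion $Spin^c$ structure $\ts$ on $Y_\Gamma$, and let $C$ be the corresponding knot complex in $-Y_0$. By the K\"unneth formula \cite[\S 7]{OSknots}, $C$ is a direct sum of $4^h$ copies of $CF^\infty(-Y_\Gamma,\ts)$, on each of which the two filtrations $i$ and $j$ differ by a constant.

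We apply the large surgery theorem for null-homologous knots (\cite[Theorem 4.4]{OSknots}, see also \cite[\S 2.5]{OSint}). For large $n$ it identifies each torsion $Spin^c$ summand of $HF^+(-Y_{\Gamma_n})$ with the homology of some $C\{\max(i,j-s)\geq0\}$. It also identifies the projections to $C\{i\geq0\}$ and $C\{j\geq s\}$ with two of the maps $F_{V,\s}$ of the 2-handle cobordism. On each of the $4^h$ summands, one of these two projections is the identity. This proves (1), and shows that the maps $F_{V,\s}$ have no common kernel.

By \eqref{restrict}, it remains to show that $X_0$ is faithful, that is, that faithfulness is preserved by adding a 1-handle. We have $HF^+(-Y\#S^1\times S^2)=HF^+(-Y)\otimes\langle\theta_+,\theta_-\rangle$. The new class in $H_1$ takes $\theta_+$ to $\theta_-$, and the 3-handle map takes $x_+\theta_++x_-\theta_-$ to $x_-$. If this element lies in the $\AAA$-module $\N$, then \eqref{restrict} gives $x_-=x_+=0$.
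\end{proof}

\subsection{Adjunction relations}
Now let $X=X_\Gamma$ for an arbitrary graph $\Gamma$. For a vertex $v$, choose standard curves $A_i,B_i$ on $E_v$, $1\leq i\leq g_v$, and define elements of $\AAA$ by
\[
P_{v,i}=U+A_iB_i,\qquad P_v=\prod_i P_{v,i}.
\]
A {\em monomial at $v$} is a product $b=b_1\cdots b_{g_v}$ with $b_i\in\{1,A_i,B_i,P_{v,i}\}$. Let $\deg b$ be its degree, where $\deg U=2$ and $\deg A_i=\deg B_i=1$. Let $b^*$ be obtained by exchanging $1$ and $P_{v,i}$ in every factor, leaving the factors $A_i$ and $B_i$ unchanged. We have $P_{v,i}A_i=UA_i$ and $P_{v,i}B_i=UB_i$, and in characteristic $2$ also $P_{v,i}^2=U^2$. Hence
\begin{equation}\label{star}
P_v\,b=U^{\deg b}\,b^*,\qquad \deg b+\deg b^*=2g_v .
\end{equation}

We recall Zemke's theorem \cite[Theorem 1.5]{Ze}. Let $S$ be a closed oriented surface in a cobordism $W$, cut by a simple closed curve into connected pieces $S_w$ and $S_z$, and suppose that $\langle c_1(\s),S\rangle-S\cdot S=2g(S_w)-2g(S_z)$. Then, as maps on $CF^-$,
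\begin{equation}\label{zemke}
F_{W,\s}\big(P(S_w)\otimes\cdot\,\big)\simeq F_{W,\s-\PD[S]}\big(P(S_z)\otimes\cdot\,\big),
\end{equation}
where $P(S_w)$ is the product of the elements $U+A_iB_i$ over the handles of $S_w$, and similarly for $S_z$. We need a version with no superfluous powers of $U$.

\begin{lemma}\label{adjunction}
Let $K\in\Char$, let $b$ be a monomial at $v$, and let $i,j\geq0$ satisfy $j-i=\chi_K(E_v)-g_v+\deg b$. Then on $HF^+(-Y_\Gamma)$
\[
U^i\,F_{K-2E_v}\circ b=U^j\,F_K\circ b^* .
\]
\end{lemma}

\begin{proof}
Blow up a point of $E_v$, replace $E_v$ by its strict transform, and extend $K$ by the value $1$ on the exceptional sphere. Then $K-2E_v$ takes the value $-1$ on that sphere. So neither of the two maps changes, and neither does $\chi_K(E_v)$. We may therefore assume that $-E_v^2$ is large.

Let $N$ be a tubular neighborhood of $E_v$. Since $H^1(N)\to H^1(\d N)$ is onto, a $Spin^c$ structure on $X$ is determined by its restrictions to $N$ and $X\setminus N$. The structures $K$ and $K-2E_v$ agree on $X\setminus N$. By the composition law it suffices to prove the lemma for $X=N$. By Lemma~\ref{large}(1), it then suffices to prove it on $HF^\infty(-\d N)$, where $U$ is invertible.

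Choose $p,q\geq0$ with $p-q=\chi_K(E_v)-g_v$, and add $p+q$ trivial handles to $E_v$. Each of them has $U+AB=U$. Apply \eqref{zemke}, placing $q$ trivial handles in $S_z$ and all other handles in $S_w$. We get $U^pF_K\circ P_v=U^qF_{K-2E_v}$, and so on $HF^\infty$
\[
F_{K-2E_v}=U^{\chi_K(E_v)-g_v}F_K\circ P_v .
\]
Now precompose with $b$ and use \eqref{star}.
\end{proof}

Fix $K\in\Char$ and a product $b=\prod_v b_v$ of monomials, one at each vertex. For $Z\in L$, let $b^Z$ be obtained from $b$ by replacing $b_v$ with $b_v^*$ whenever $z_v$ is odd. Define
\[
G_Z=F_{K-2Z}\circ b^Z,\qquad w(Z)=\chi_K(Z)+\tfrac12(\deg b^Z-\deg b).
\]
By \eqref{star}, $w$ is the weight function \eqref{weight} with $k_v=g_v-\deg b_v$. For $K=K_0$ and $b=1$ it equals $\chs$.

\begin{cor}\label{relations}
If $Z$ and $Z'$ lie in the same component of $\{w\leq m\}$, then
\[
U^{m-w(Z)}G_Z=U^{m-w(Z')}G_{Z'} .
\]
\end{cor}

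\begin{proof}
We may assume $Z'=Z+E_v$. If $\beta$ is the factor of $b^{Z'}$ at $v$, then $\beta^*$ is that of $b^Z$, and the other factors agree. By \eqref{star},
\[
w(Z')-w(Z)=\chi_{K-2Z}(E_v)-g_v+\deg\beta .
\]
Apply Lemma~\ref{adjunction} to $K-2Z$ and $\beta$, with $i=m-w(Z')$ and $j=m-w(Z)$.
\end{proof}

\section{The contact invariants: the non-tame case}\label{s:nontame}

In this section $X=X_\Gamma$ is a good resolution of a normal surface singularity, $Y=\d X$, and $c=c^+(\xi_0)$. Part (2) of the next lemma is the part of \cite[\S\S 4--5]{BP} that we need. We include the proof, since $b_1(Y)$ may now be positive.

\begin{lemma}\label{contact}
\begin{enumerate}
\item The class $c$ is annihilated by $U$ and by $H_1(Y)$.
\item $F_{K_0}(c)=1$, and $F_{K_0-2Z}(c)=0$ for every $Z>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Take an open book for $\xi_0$ with connected binding and page genus at least $2$, and let $M$ be the fibered manifold given by $0$-surgery on the binding. By \cite{OScont}, $c$ is the image under the surgery cobordism of the generator of a $Spin^c$ summand $\FF\subset HF^+(-M)$. Both $U$ and $H_1(M)$ act nilpotently on this summand, hence trivially. Every class in $H_1(Y)$ is homologous in the cobordism to a class in $H_1(M)$.

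(2) By \cite{BO}, the complex structure of the minimal resolution $X_{min}$ deforms to a Stein structure which fills $\xi_0$. The cobordism map of a Stein filling takes the contact invariant to $1$ in the canonical $Spin^c$ structure, and to $0$ in all others; see \cite[Theorem 4 and its proof]{Pla} and \cite[Lemma 2.11]{Ghi}.

The manifold $X$ is an iterated blowup of $X_{min}$. Let $D_1,\dots,D_r$ be the total transforms of the exceptional curves of these blowups. They are positive cycles with $D_i^2=-1$ and $\langle K_0,D_i\rangle=1$, and there is an orthogonal splitting $L=H_2(X_{min})\oplus\bigoplus\ZZ D_i$. Write $Z=Z'+\sum a_iD_i$ accordingly. Then $\langle K_0-2Z,D_i\rangle=1+2a_i$. Since $Uc=0$, the blowup formula shows that $F_{K_0-2Z}(c)$ is $1$ if $Z'=0$ and all $a_i\in\{0,-1\}$, and is $0$ otherwise. In the first case $Z\leq0$.
\end{proof}

\begin{prop}\label{nontame}
If $\Gamma$ is not tame, then $c\notin\Im U$.
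\end{prop}

\begin{proof}
Take $Z$ as in Lemma~\ref{path}. Corollary~\ref{relations}, with $K=K_0$, $b=1$ and $m=1$, gives
\[
U F_{K_0}=U^{1-\chs(Z)}F_{K_0-2Z}\circ b^Z .
\]
Suppose $c=Ux$ and evaluate both sides on $x$. As $\chs(Z)\leq0$, we obtain
\[
1=F_{K_0}(c)=U^{-\chs(Z)}F_{K_0-2Z}(b^Zc).
\]
By Lemma~\ref{contact}, $b^Zc$ is $c$ or $0$, and the right hand side vanishes. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{twisted}]
Suppose that $Ux=c$ and that $H_1(Y)$ annihilates $x$. By Proposition~\ref{nontame}, $\Gamma$ is tame. If all $g_v$ were zero, we would have $\chi=\chs\geq1$ on positive cycles, and the singularity would be rational by Artin's criterion \cite{Art}. So $g_v\geq1$ for some $v$, and $P_vx=U^{g_v}x=U^{g_v-1}c$. Lemma~\ref{adjunction} with $b=P_v$ gives $UF_{K_0}=F_{K_0-2E_v}\circ P_v$. Hence
\[
1=F_{K_0}(Ux)=U^{g_v-1}F_{K_0-2E_v}(c)=0,
\]
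which proves the first assertion.

The augmentation $\FF[H^1(Y;\ZZ)]\to\FF$ induces a $U$-equivariant map $\underline{HF}^+(-Y)\to HF^+(-Y)$ taking $\underline c^+(\xi_0)$ to $c$. Its image is annihilated by every $\gamma\in H_1(Y)$. To see this, factor the augmentation through $R=\FF[t]/t^2$ by $e^\eta\mapsto1+\langle\eta,\gamma\rangle t$. With coefficients in $R$ the differential is $\d+tA_\gamma$, where $A_\gamma$ is the chain map defining the action of $\gamma$. So $\gamma$ acts as the connecting homomorphism of $0\to\FF\to R\to\FF\to0$, which vanishes on classes that lift to $R$. By the first assertion, $\underline c^+(\xi_0)\notin\Im U$ for a non-rational singularity. The link of a rational singularity is an $L$-space (\cite{Ne1}, or Proposition~\ref{tame} below), so there $\underline c^+(\xi_0)=c\in\Im U$.
\end{proof}

\section{The contact invariants: the tame case}\label{s:tame}

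We now show that $HF_{red}(Y_\Gamma)$ vanishes for tame $\Gamma$. The proof is an induction which establishes faithfulness at the same time.

\begin{lemma}\label{count}
If $\Gamma$ is tame and faithful, then $U$ is surjective on $HF^+(-Y_\Gamma)$.
\end{lemma}

\begin{proof}
Write $Y=Y_\Gamma$. The summands for non-torsion $Spin^c$ structures lie in $\N(X_\Gamma)$, so they vanish. Let $\ts$ be torsion and let $K$ extend it. Since $\Gamma$ is a forest, the $4^g$ products $b=\prod b_v$ form a basis of $\AAA$ over $\FF[U]$. For each $Z$, the map $b\mapsto b^Z$ permutes this basis.

Given $b$, form $G_Z$ and $w$ as in Corollary~\ref{relations}, and choose a cycle $Z_b$ minimizing $w$. By Lemma~\ref{connected} and Corollary~\ref{relations} with $m=w(Z)$, we have
\[
G_Z=U^{w(Z)-w(Z_b)}G_{Z_b}\qquad\text{for all }Z\in L.
\]
Thus an element of $HF^+(-Y,\ts)$ killed by the $4^g$ maps $G_{Z_b}$, one for each $b$, lies in $\N(X_\Gamma)=0$. So $HF^+(-Y,\ts)$ embeds in $(\T^+)^{4^g}$, and the kernel of $U$ on it has dimension at most $4^g$.

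On the other hand, $Y$ is obtained from $\#^{2g}S^1\times S^2$ by a sequence of 2-handle cobordisms, each with $b_2^-=1$. In $Spin^c$ structures that are torsion on both ends, such cobordisms induce isomorphisms on $HF^\infty$ \cite[Proposition 9.4]{OSabs}. So $HF^\infty(-Y,\ts)$ has rank $4^g$, and $HF^+(-Y,\ts)$ is the direct sum of $(\T^+)^{4^g}$ and a finite module on which $U$ is nilpotent. By the bound on $\Ker U$, the finite module is zero.
\end{proof}

The next lemma adapts the argument of \cite[\S 2]{OSplumb} to our setting.

\begin{lemma}\label{triangle}
Let $X_0$ be admissible and let $\mu\subset\d X_0$ be a knot which is null-homologous in $X_0$. Let $X_1$ and $X_2$ be obtained by attaching a 2-handle along $\mu$ with framings $m$ and $m+1$, and assume that both are negative definite. Write $Y_i=\d X_i$.
\begin{enumerate}
\item If $X_0$ and $X_2$ are faithful, then $X_1$ is faithful.
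\item If $X_1$ is faithful and $U$ is surjective on $HF^+(-Y_0)$, then $X_2$ is faithful.
\end{enumerate}
\end{lemma}

\begin{proof}
The three manifolds are admissible and have the same $H_1$. Consider the surgery exact triangle \cite[Theorem 9.12]{OSprop}
\[
HF^+(-Y_0)\xrightarrow{f_0}HF^+(-Y_2)\xrightarrow{f_2}HF^+(-Y_1)\xrightarrow{f_1}HF^+(-Y_0).
\]
Each map is the sum over $Spin^c$ structures of the maps of a 2-handle cobordism. For $f_1$ this is $X_1\setminus X_0$. For $f_2$ the handle is attached to $X_1$ along a $(-1)$-framed meridian of $\mu$, and for $f_0$ it is attached to $X_2$ along a $0$-framed meridian.

We first claim that
\begin{equation}\label{iff}
y\in\N(X_2)\iff f_2(y)\in\N(X_1).
\end{equation}
Attaching the $(-1)$-framed handle to $X_1$ produces $X_2\#\CPb$. Identify $H_2(X_1)$ with $H_2(X_2)$ using the handle decompositions, and let $\lambda(Z)$ be the multiplicity of $Z$ on the handle attached along $\mu$. Then $\lambda\neq0$, since $\mu$ is null-homologous in $X_0$. The inclusion $X_1\subset X_2\#\CPb$ takes $Z$ to $Z+\lambda(Z)e$, where $e$ is the exceptional class. The composition law and the blowup formula give
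\begin{equation}\label{blow}
F_{X_1,K}(af_2(y))=\sum_{l\text{ odd}}U^{(l^2-1)/8}\,F_{X_2,K-l\lambda}(ay).
\end{equation}
This proves one direction of \eqref{iff}. For the other, let $y\notin\N(X_2)$, and choose $a$ so that the values $F_{X_2,K'}(ay)$ are not all zero. Only finitely many are non-zero, so after multiplying $a$ by a power of $U$ they all lie in $\Ker U$ and are still not all zero. Choose $K'$ with $F_{X_2,K'}(ay)\neq0$ and $F_{X_2,K'+2\lambda}(ay)=0$. For $K=K'+\lambda$, the only non-zero term in \eqref{blow} is the one with $l=1$. Hence $f_2(y)\notin\N(X_1)$.

(1) Let $x\in\N(X_1)$. Then $f_1(x)\in\N(X_0)=0$ by \eqref{restrict}, so $x=f_2(y)$ for some $y$. By \eqref{iff}, $y\in\N(X_2)=0$.

(2) Attaching the $0$-framed handle to $X_2$ creates a sphere of square zero which meets a class of $X_2$ non-trivially. So the result has $b_2^+>0$. As $X_2$ is negative definite, the cobordism defining $f_0$ has $b_2^+>0$ and induces zero on $HF^\infty$. By hypothesis $HF^+(-Y_0)$ is the image of $HF^\infty(-Y_0)$. Thus $f_0=0$ and $f_2$ is injective. Now \eqref{iff} gives $\N(X_2)=0$.
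\end{proof}

\begin{prop}\label{tame}
If $\Gamma$ is tame, then $\Gamma$ is faithful and $U$ is surjective on $HF^+(-Y_\Gamma)$.
\end{prop}

\begin{proof}
We use induction on the total number of vertices and edges, starting with the empty graph, for which $X_\Gamma=D^4$. By Lemma~\ref{count}, only faithfulness needs proof. By Lemma~\ref{closed}, all the graphs that appear below are tame forests. We use the standard Kirby diagram of a plumbing \cite{GS}: each vertex $v$ contributes $2g_v$ 1-handles and a 2-handle along a null-homologous knot $\kappa_v$, and each edge $uv$ contributes a clasp between $\kappa_u$ and $\kappa_v$.

\smallskip
{\em Step 1. It suffices to prove faithfulness after lowering the weights.} Removing the 2-handle of a vertex $v$ leaves $X_0=X_{\Gamma-v}\,\natural\,2g_v(S^1\times D^3)$. By induction $U$ is surjective on $HF^+(-Y_{\Gamma-v})$, and hence on $HF^+(-\d X_0)$. By Lemma~\ref{triangle}(2) with $\mu=\kappa_v$, the graph $\Gamma$ is faithful if it becomes faithful when the weight of $v$ is lowered by one. This argument can be repeated, at any vertices.

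\smallskip
{\em Step 2. Suppose $\Gamma$ has no edges.} Pick a vertex $v$. Then $\Gamma-v$ is faithful by induction. By Lemma~\ref{large}(2), $\Gamma$ becomes faithful when the weight of $v$ is lowered far enough, and Step 1 applies.

\smallskip
{\em Step 3. Suppose $\Gamma$ has an edge $uv$.} Let $\Gamma_1$ be obtained from $\Gamma$ by lowering the weights of $u$ and $v$ by one. Let $\Gamma_0$ be obtained from $\Gamma_1$ by contracting $uv$, and let $\Gamma_2$ be obtained from $\Gamma$ by deleting $uv$. Both $\Gamma_0$ and $\Gamma_2$ are faithful by induction.

In the diagram of $X_\Gamma$, undo the clasp between $\kappa_u$ and $\kappa_v$, and add a dotted circle $J$ linking each of them once, so that $\kappa_u,J,\kappa_v$ form a chain. Call the resulting manifold $X_0$. Sliding $\kappa_u$ over $\kappa_v$ and cancelling $J$ against $\kappa_v$ replaces the two knots by their connected sum, with framing $E_u^2+E_v^2$. Hence $X_0\cong X_{\Gamma_0}$.

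Let $\mu$ be a meridian of $J$. It is null-homologous in $X_0$, being homologous to $\pm\kappa_u$. A $0$-framed handle along $\mu$ cancels $J$ and leaves $X_{\Gamma_2}$. A $(-1)$-framed handle along $\mu$ also cancels $J$, and puts a full twist in the two strands that passed through it. The twist lowers both framings by one and clasps $\kappa_u$ with $\kappa_v$. The sign of a clasp does not matter in a forest, so the result is $X_{\Gamma_1}$. By Lemma~\ref{triangle}(1), $\Gamma_1$ is faithful, and by Step 1 so is $\Gamma$.
\end{proof}

\section{Tame graphs and the geometric genus}\label{s:pg}

Let $X$ be a good resolution with graph $\Gamma$ and reduced exceptional divisor $E$. Recall that $p_g=h^1(\OO_X)$ is the maximum of $h^1(\OO_Z)$ over all $Z>0$, and that $h^1(\OO_E)=g+b_1(\Gamma)$. It follows that $2p_g\geq b_1(Y)$, with equality if and only if $\Gamma$ is a tree and $p_g=g$.

For $Z>0$ and $v\in|Z|$, put
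\[
s_v(Z)=\begin{cases}(Z-E_v)\cdot E_v-2 & \text{if } z_v=1,\\
(Z-E_v)\cdot E_v-2+2g_v & \text{if } z_v\geq2.\end{cases}
\]

\begin{lemma}\label{minimal}
\begin{enumerate}
\item If $\Gamma$ is tame, then for every $Z>0$ there is $v\in|Z|$ with $s_v(Z)<0$.
\item If $\Gamma$ is not tame, there is $Z>0$ such that $z_v\leq2$ whenever $g_v>0$, all the $s_v(Z)$ are non-negative, and $\chs(Z)=-\frac12\sum_{v\in|Z|}z_vs_v(Z)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $Z\geq0$ let $\chf(Z)=\chi_0(Z)-2\sum_{v\in|Z|}g_v(z_v-1)$. Then $\chf(Z)\leq\chs(Z)$, with equality if $z_v\leq2$ whenever $g_v>0$. From \eqref{explicit} we get
\[
\chi_0(Z)-\chi_0(Z-E_v)=1-(Z-E_v)\cdot E_v,\qquad
\chi_0(Z)=\sum_v z_v\big(1-\tfrac12(Z-E_v)\cdot E_v\big).
\]
Writing $s_v=s_v(Z)$, these identities become
\begin{align}
\chf(Z)&=\chf(Z-E_v)-1-s_v\qquad (v\in|Z|),\label{flat1}\\
-\chf(Z)&=\tfrac12\sum_{u\in|Z|}z_us_u+\sum_{u:\ z_u\geq2}g_u(z_u-2).\label{flat2}
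\end{align}

Suppose that $\chf\leq0$ on some positive cycle, and let $Z$ be a minimal such cycle. Since $\chf(E_v)=1$, for each $v\in|Z|$ we have $Z-E_v>0$, and so $\chf(Z-E_v)\geq1$. By \eqref{flat1}, $s_v\geq-\chf(Z)\geq0$. If $z_v\geq3$ and $g_v>0$, then \eqref{flat2} yields $s_v\geq\frac32s_v+1$, which is impossible. So $\chs(Z)=\chf(Z)\leq 0$, and $Z$ has all the properties listed in (2). In particular $\Gamma$ is not tame.

Since $\chf\leq\chs$, this proves (2). It also shows that $\chf\geq1$ on positive cycles when $\Gamma$ is tame, and then (1) follows from \eqref{flat2}.
\end{proof}

\begin{prop}\label{pg}
A connected graph $\Gamma$ is tame if and only if every normal surface singularity with resolution graph $\Gamma$ satisfies $2p_g=b_1(Y_\Gamma)$.
\end{prop}

\begin{proof}
For $v\in|Z|$ there is an exact sequence
\[
0\to M_v\to\OO_Z\to\OO_{Z-E_v}\to0,\qquad M_v=\OO_{E_v}(E_v-Z).
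\]

Suppose that $\Gamma$ is tame, hence a tree. Given $Z>0$, choose $v$ as in Lemma~\ref{minimal}(1). If $z_v\geq2$, then $\deg M_v\geq2g_v-1$ and $h^1(M_v)=0$. If $z_v=1$, then $\deg M_v\geq-1$ and $h^1(M_v)\leq g_v$. By induction on $Z$ we get $h^1(\OO_Z)\leq\sum_{v\in|Z|}g_v$. Therefore $p_g=g$.

Suppose that $\Gamma$ is not tame. We construct a singularity with $2p_g>b_1(Y_\Gamma)$. Choose curves $E_v$ of genus $g_v$, distinct points on them for the edges, and holomorphic line bundles $N_v$ of degree $E_v^2$. Plumb the total spaces holomorphically. By Grauert's criterion \cite{Gr}, the result is a good resolution of a normal singularity with graph $\Gamma$. If $\Gamma$ is not a tree, any such choice will do.

If $\Gamma$ is a tree, take $Z$ from Lemma~\ref{minimal}(2). For $k=1,2$ let $V_k$ be the set of vertices with $g_v>0$ and $z_v=k$. For $v\in V_2$ we have $M_v=N_v^{-1}(-\sum_uz_up_u)$, where $p_u$ is the point at which a neighbor $E_u$ meets $E_v$. This bundle has degree $2g_v-2-s_v$. We can therefore choose $N_v$ so that $M_v\cong\omega_{E_v}(-\Delta_v)$, with $\Delta_v$ effective of degree $s_v$. Then $h^0(M_v)\geq g_v-s_v$.

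For $v\in V_2$, the sections of $M_v\subset\OO_Z$ vanish on the reduced curve, and a non-zero one has support exactly $E_v$. So the spaces $H^0(M_v)$ and the constants are independent in $H^0(\OO_Z)$, and
\[
h^0(\OO_Z)\geq1+\sum_{v\in V_2}(g_v-s_v).
\]
On the other hand, by Lemma~\ref{minimal}(2),
\[
\chi(Z)=\chs(Z)-\sum_{v\in V_1}g_v\leq-\sum_{v\in V_2}s_v-\sum_{v\in V_1}g_v .
\]
Subtracting gives $h^1(\OO_Z)\geq1+\sum_{v\in|Z|}g_v$. Finally, let $E'=\sum_{v\notin|Z|}E_v$. The map $\OO_X\to\OO_Z\oplus\OO_{E'}$ has finitely supported cokernel, and $H^2$ of a coherent sheaf on $X$ vanishes, so the map is onto on $H^1$. Hence $p_g\geq h^1(\OO_Z)+h^1(\OO_{E'})\geq g+1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The implication $(2)\Rightarrow(1)$ is trivial, $(1)\Rightarrow(3)$ is Proposition~\ref{nontame}, and $(3)\Rightarrow(2)$ is Proposition~\ref{tame}. Condition (2) depends only on the oriented manifold $Y$. So if $\Gamma$ is tame, then so is the graph of every singularity with link $Y$, and (4) follows from Proposition~\ref{pg}. The same proposition gives $(4)\Rightarrow(3)$.
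\end{proof}

\begin{remark}
An equation $Ux=\pm c^+(\xi_0)$ over $\ZZ$ can be reduced modulo $2$. So the assertions that the contact invariant is not in the image of $U$, in Proposition~\ref{nontame} and Theorem~\ref{twisted}, hold with integer coefficients too. The splitting \eqref{star} is special to characteristic $2$, and the vanishing of $HF_{red}$ for tame graphs is proved here only over $\FF$.
\end{remark}

\end{document}
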